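\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Fract}{Fract}

\begin{document}

\title{Removing $q$-Skew Derivations by Taylor Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=R[x_1;\tau_1,\delta_1]\dotsb[x_n;\tau_n,\delta_n]$ be an iterated
$q$-skew polynomial ring whose derivations extend to locally nilpotent,
iterative higher derivations. We give a short proof of Haynal's theorem that a
localization of $A$ is a skew Laurent ring over $R$, so that removing the
$\delta_i$ changes neither the division ring of fractions nor the PI degree.
Like the original proof, ours uses a compatibility between the higher
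derivations and the automorphisms, which the original statement omits. We show
that without it the assertions about the localization and the division ring
are false, while PI degree parity remains true.
\end{abstract}
\maketitle

\section{Introduction}

This paper uses Taylor expansion to give a short proof of the main theorem of
Haynal \cite[Theorem 4.6]{H}. That theorem compares an iterated skew
polynomial ring $A=R[x_1;\tau_1,\delta_1]\dotsb[x_n;\tau_n,\delta_n]$ with the
ring $A'$ obtained by deleting the derivations. Earlier, J\o ndrup \cite{Jon}
had compared their PI degrees in characteristic zero, and Cauchon \cite{C} had
found a common localization when the $\delta_i$ are locally nilpotent and
$q_i$-skew, with no $q_i$ a root of unity. Haynal admitted roots of unity by
means of higher skew derivations, and Launois, Lopes and Rogers \cite{LLR}
developed this argument into an explicit algorithm. Other methods reach parts
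of the theorem. Leroy and Matczuk \cite{LM} compare the quotient rings when
$A$ is a PI ring, and Jordan \cite{Jor} constructs quantum tori when $R$ is
the base field.

The proofs in \cite{H} and \cite{LLR} follow Cauchon in mapping $R[y;\tau]$
into a localization of $R[x;\tau,\delta]$. One first shows that this
localization exists, and then computes with series inside it to see that the
map is a homomorphism. To iterate, one reorders the variables, extends the
higher derivations over the variables that were moved, and assembles the
successive localizations. We reverse the arrow. The target is then the skew
Laurent ring $R[y^{\pm1};\tau]$, and the map is the Taylor series
$r\mapsto\sum t^pd_p(r)$ evaluated at $t=(1-q)^{-1}y^{-1}$. It is
multiplicative by the definition of a higher derivation. We iterate by
applying it to coefficients, so no variable is moved and no higher derivation
is extended. The Ore condition is read off once, at the end.

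That a Taylor series is multiplicative goes back to Hasse and Schmidt
\cite{HS}. The skew version is \cite[Proposition 2.3]{H}, where it serves to
extend higher derivations to rings of fractions, and a map of the same shape
deletes derivations from Poisson algebras in \cite[Section 2.3]{LL}. Removing
the derivations from last to first is Cauchon's scheme, and the equivariance
of his map under a torus action appears in \cite[Lemma 2.6]{LLRi}.

The hypotheses need some care. The proof of \cite[Theorem 4.6]{H} invokes
\cite[Lemma 4.2(3)]{H}, which assumes that the higher derivations commute up
to scalars with the later automorphisms. This is condition \eqref{C} below. It
is a standing hypothesis in \cite{LLR}, but it is not listed in
\cite[Theorem 4.6]{H}. We prove the theorem under \eqref{C}, allowing any
algebra $R$ in the localization statement, and we settle the printed version
as follows.
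\begin{itemize}
\item If the definition of local nilpotence in \cite{H} is read to the letter,
then \eqref{C} is automatic, and the printed theorem is a special case of
ours (Remark \ref{literal}). This reading, however, excludes the root of unity
examples of \cite{H}.
\item With the usual definition and without \eqref{C}, the assertions about
the localization and about the division ring of fractions are both false
(Section \ref{examples}).
\item PI degree parity holds without \eqref{C} (Proposition \ref{parity}).
\end{itemize}

Section 2 recalls higher derivations, Section 3 treats one variable, and
Section 4 proves the main theorem. The proof is complete at that point. The
last two sections concern only what happens when \eqref{C} is dropped.

We work over a field $k$ of any characteristic, with these conventions:
\begin{itemize}
\item rings are unital $k$-algebras, and automorphisms and skew derivations
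are $k$-linear;
\item in $R[x;\tau,\delta]$, the map $\tau$ is an automorphism and
$xr=\tau(r)x+\delta(r)$;
\item $\delta$ is \emph{$q$-skew}, for $q\in k^\times$, if
$\delta\tau=q\tau\delta$;
\item Ore sets are two-sided.
\end{itemize}
For the universal property of skew polynomial rings, the skew Hilbert basis
theorem and rings of fractions, see \cite{GW}. Numbered references are to
arXiv versions where these are listed.

\begin{definition}
Two noetherian domains have \emph{PI degree parity} if neither is a PI ring,
or if both are PI rings of the same PI degree.
\end{definition}

By the following classical result \cite[Chapter 13]{MR}, noetherian domains
with isomorphic division rings of fractions have PI degree parity.

\begin{theorem}[Kaplansky, Posner]\label{posner}
A noetherian domain is a PI ring if and only if its division ring of fractions
has finite dimension over its center. Its PI degree is then the square root of
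that dimension.
\end{theorem}

\section{Higher $q$-Skew $\tau$-Derivations}

Write $(p)_q=1+q+\dotsb+q^{p-1}$, and let $\binom{m}{p}_q$ be the Gaussian
polynomial evaluated at $q$, taken to be zero for $p>m$. Thus
$\binom{p}{1}_q=(p)_q$. The next notion is from \cite[Definition 2.2]{H}.

\begin{definition}
Let $\tau$ be an automorphism of $R$. A \emph{higher $q$-skew
$\tau$-derivation} is a sequence of linear maps $d_0=\mathrm{id},d_1,d_2,\dotsc$
on $R$ such that
\begin{align}
d_p(rs)&=\sum_{i+j=p}\tau^jd_i(r)\,d_j(s),\label{product}\\
d_p\tau&=q^p\tau d_p.\label{skew}
\end{align}
It \emph{extends} $\delta$ if $d_1=\delta$. It is \emph{iterative} if
\begin{equation}\label{iter}
d_id_j=\binom{i+j}{j}_qd_{i+j}\qquad\text{for all }i,j,
\end{equation}
and \emph{locally nilpotent} if, for each $r\in R$, only finitely many
$d_p(r)$ are nonzero.
\end{definition}

Induction on $p$ in \eqref{product} gives $d_p(1)=0$ for $p\ge1$.

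The model case is $R=k[a]$ with $\tau(a)=qa$ and
$d_p(a^m)=\binom{m}{p}_qa^{m-p}$, where $q\ne1$. Here $R[x;\tau,d_1]$ is the
quantized Weyl algebra, with relation $xa-qax=1$. In $R[y^{\pm1};\tau]$ we
have $ya=qay$ instead, but the element $t=(1-q)^{-1}y^{-1}$ satisfies
\[
y(a+t)-q(a+t)y=1.
\]
So the translation $a\mapsto a+t$ produces the derivation. In general, the
Taylor series plays the part of this translation.

\section{The Taylor Homomorphism}

\begin{theorem}\label{taylor}
Let $q\ne1$, and suppose that $\delta$ extends to a locally nilpotent,
iterative higher $q$-skew $\tau$-derivation $\{d_p\}$ on $R$. Put
$L=R[y^{\pm1};\tau]$ and $t=(1-q)^{-1}y^{-1}$.

{\rm(1)} There is an injective homomorphism $g:R[x;\tau,\delta]\to L$ with
\[
g(x)=y,\qquad g(r)=\sum_{p\ge0}t^pd_p(r)\quad(r\in R).
\]

{\rm(2)} For each $c\in L$, both $cy^N$ and $y^Nc$ lie in the image of $g$ for
all large $N$.
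\end{theorem}

\begin{proof}
(1) The sums are finite, and $g(1)=1$. Since $rt=t\tau(r)$, rule
\eqref{product} says exactly that $g(r)g(s)=g(rs)$ for $r,s\in R$. By
\eqref{skew} we have $d_p(\tau(r))\,y=q^py\,d_p(r)$, and by \eqref{iter} we
have $(p)_qd_p=d_{p-1}\delta$. As $(1-q)ty=1$, it follows that
\[
y\,g(r)-g(\tau(r))\,y=\sum_{p\ge0}(1-q^p)\,t^py\,d_p(r)
=\sum_{p\ge1}t^{p-1}(p)_q\,d_p(r)=g(\delta(r)).
\]
Hence $g$ extends to $R[x;\tau,\delta]$ with $g(x)=y$. It takes an element
with leading term $rx^m$ to one with leading term $ry^m$, so it is injective.

(2) Let $V_m=\{r\in R\mid d_p(r)=0\text{ for all }p\ge m\}$. Then
$\tau(V_m)=V_m$ by \eqref{skew}, so we may put
\[
L_m=\sum_{j\in\mathbb Z}V_my^j=\sum_{j\in\mathbb Z}y^jV_m.
\]
We have $L_0=0$ and $\bigcup_mL_m=L$. If $r\in V_m$ with $m\ge1$, then
\eqref{iter} gives $d_p(r)\in V_{m-1}$ for $p\ge1$, so $r\in g(r)+L_{m-1}$. By
induction on $m$, each $L_m$ lies in both $\sum_jg(R)y^j$ and
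$\sum_jy^jg(R)$. This proves (2).
\end{proof}

\section{Main Theorem}\label{mainsection}

Let $A_0=R$, let $A_i=A_{i-1}[x_i;\tau_i,\delta_i]$ for $1\le i\le n$, and put
$A=A_n$. We assume from now on that
\begin{itemize}
\item $\tau_j(R)=R$, and $\tau_j(x_i)=\lambda_{ji}x_i$ with
$\lambda_{ji}\in k^\times$ for $i<j$;
\item $\delta_i$ is $q_i$-skew for some $q_i\in k^\times$ with $q_i\ne1$.
\end{itemize}
The condition $\tau_j(R)=R$ is implicit in \cite{H}, since the conclusion
cannot be stated without it. For $i<j$, the map $\tau_j$ restricts to an
automorphism of $A_i$. Applying it to $x_ir=\tau_i(r)x_i+\delta_i(r)$ and
comparing coefficients gives
\begin{equation}\label{commute}
\tau_j\tau_i=\tau_i\tau_j,\qquad
\tau_j\delta_i=\lambda_{ji}\delta_i\tau_j\qquad\text{on }A_{i-1}.
\end{equation}
In particular $\tau_{i+1},\dotsc,\tau_n$ commute on $A_i$, and we can form the
rings
\[
C_i=A_i[y_{i+1}^{\pm1};\tau'_{i+1}]\dotsb[y_n^{\pm1};\tau'_n]
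\qquad(0\le i\le n),
\]
where $\tau_j'$ agrees with $\tau_j$ on $A_i$ and
$\tau'_j(y_l)=\lambda_{jl}y_l$ for $l<j$. Thus $C_n=A$. We write
\[
B=C_0=R[y_1^{\pm1};\tau_1']\dotsb[y_n^{\pm1};\tau_n'],\qquad
A'=R[y_1;\tau_1']\dotsb[y_n;\tau_n'].
\]

\begin{theorem}\label{main}
Suppose that each $\delta_i$ extends to a locally nilpotent, iterative higher
$q_i$-skew $\tau_i$-derivation $\{d_{i,p}\}_p$ on $A_{i-1}$, and that
\begin{equation}\label{C}
\tau_jd_{i,p}=\lambda_{ji}^p\,d_{i,p}\tau_j
\quad\text{on }A_{i-1},\text{ for all }i<j\text{ and all }p.\tag{C}
\end{equation}

{\rm(1)} There is an Ore set $T$ of regular elements of $A$, generated by $n$
elements, such that $AT^{-1}\cong B$.

{\rm(2)} If $R$ is a noetherian domain, then $\Fract A\cong\Fract A'$, and $A$
and $A'$ have PI degree parity.
\end{theorem}

\begin{proof}
(1) Fix $i\ge1$, and let $g:A_i\to A_{i-1}[y_i^{\pm1};\tau_i]$ be the
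embedding of Theorem \ref{taylor}. For $j>i$, the map $\tau'_j$ multiplies
$t=(1-q_i)^{-1}y_i^{-1}$ by $\lambda_{ji}^{-1}$, so \eqref{C} gives
\[
\tau'_jg(r)=\sum_p\lambda_{ji}^{-p}\,t^p\,\tau_jd_{i,p}(r)=g\tau_j(r)
\qquad(r\in A_{i-1}).
\]
Also $\tau'_jg(x_i)=\lambda_{ji}y_i=g\tau_j(x_i)$. Thus $\tau_j'g=g\tau_j$ on
$A_i$, and applying $g$ to the coefficients of Laurent polynomials in
$y_{i+1},\dotsc,y_n$ is an injective homomorphism $C_i\to C_{i-1}$. We regard
these maps as inclusions:
\[
A=C_n\subseteq C_{n-1}\subseteq\dotsb\subseteq C_0=B.
\]
Then $y_i=g(x_i)$ belongs to $C_i$. Call any product of the $y_j$ a
\emph{monomial}. Monomials are units of $B$, and any two commute up to a
nonzero scalar. So Theorem \ref{taylor}(2), applied to each coefficient, shows
that
\begin{equation}\label{clear}
\text{if }c\in C_{i-1},\text{ then }cy_i^N,\ y_i^Nc\in C_i
\text{ for all large }N.
\end{equation}

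We now choose monomials $s_n,\dotsc,s_1\in A$, in that order, so that the
multiplicative set $T_i$ generated by $s_{i+1},\dotsc,s_n$ has the following
property: for each $c\in C_i$, both $cT_i$ and $T_ic$ meet $A$. The set
$T_n=\{1\}$ has this property. Given $T_i$, pick $m\in T_i$ with $y_im\in A$,
and put $s_i=y_im$. For $c\in C_{i-1}$, take $N$ as in \eqref{clear}, and take
$u,v\in T_i$ such that $cy_i^Nu$ and $vy_i^Nc$ lie in $A$. Then
\[
c\,s_i^Nu\in k^\times(cy_i^Nu)\,m^N\subseteq A,\qquad
v\,s_i^Nc\in k^\times m^N(vy_i^Nc)\subseteq A,
\]
so $T_{i-1}$ has the property as well.

Let $T=T_0$. It consists of units of $B$, and every element of $B$ is both a
right fraction $as^{-1}$ and a left fraction $s'^{-1}a'$, with $a,a'\in A$ and
$s,s'\in T$. Rewriting left fractions as right fractions, and conversely,
gives the two Ore conditions. Hence $B=AT^{-1}$.

(2) The rings $A$, $A'$ and $B$ are noetherian domains, and $B$ is a
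localization of each of the other two. So all three have the same division
ring of fractions, and Theorem \ref{posner} applies.
\end{proof}

\begin{remark}\label{automatic}
If $q_i$ is not a root of unity, then \eqref{iter} gives
$d_{i,p}=\delta_i^p/\bigl((1)_{q_i}\dotsb(p)_{q_i}\bigr)$, and \eqref{C} for
that $i$ follows from \eqref{commute}. For the same reason, \eqref{C} holds
when $A$ and the $d_{i,p}$ are specializations of an iterated skew polynomial
ring over a Laurent polynomial ring and of such divided powers. This is how
the higher derivations in \cite[Section 5]{H} are produced.
\end{remark}

\begin{remark}\label{literal}
The wording of local nilpotence in \cite[Definition 2.2]{H} adds that
$d_p(r)\ne0$ for every $p$ below the nilpotence index of $r$. In other words,
$d_p(r)=0$ implies $d_{p'}(r)=0$ for all $p'\ge p$. We do not impose this
clause, because it fails for the quantized Weyl algebra when $q$ has finite
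order $\ell$: there $d_1(a^\ell)=0$ and $d_\ell(a^\ell)=1$.

If the clause is imposed and $R$ is a domain, then \eqref{C} is automatic. By
Remark \ref{automatic} we may suppose that $q=q_i$ has finite order $\ell$.
Write $d_p=d_{i,p}$. Since $d_1d_{\ell-1}=(\ell)_qd_\ell=0$, the clause gives
$d_\ell d_{\ell-1}=0$. As
$\binom{2\ell-1}{\ell-1}_q=\prod_{j=1}^{\ell-1}(\ell+j)_q/(j)_q=1$, we get
$d_{2\ell-1}=0$, and so $d_p=0$ for all $p\ge2\ell-1$. For $r\in A_{i-1}$, the
powers $g(r)^m=g(r^m)$ therefore have bounded degree in $t$. In a domain this
forces $g(r)=r$. Thus $d_p=0$ for all $p\ge1$, and \eqref{C} holds.
\end{remark}

\section{Examples}\label{examples}

We show that \eqref{C} cannot be omitted from Theorem \ref{main}. Assume that
$\operatorname{char}k\ne2$. Both examples have the form
\[
A=R[x;\tau,\delta][z;\sigma],\qquad\sigma(R)=R,\quad\sigma(x)=x,
\]
with $R$ a noetherian domain and $q_1=q_2=-1$. The second derivation is zero,
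and we extend it by zero maps. The first is the map $\delta=d_1$ of the next
lemma, so that $xa+ax=1$ and $xc=\tau(c)x$ for $c\in K$. All hypotheses other
than \eqref{C} are then satisfied.

\begin{lemma}\label{source}
Let $R=K[a;\tau,\partial]$, where $\tau^2=\mathrm{id}$ and $\partial$ is
$(-1)$-skew. Then $\tau$ extends to $R$ with $\tau(a)=-a$, and
\[
d_p(a^mc)=\binom{m}{p}_{-1}a^{m-p}c\qquad(c\in K)
\]
defines a locally nilpotent, iterative higher $(-1)$-skew $\tau$-derivation on
$R$.
\end{lemma}

\begin{proof}
The map $\tau$ extends because $\partial\tau=-\tau\partial$. In $R[t;\tau]$ we
have $(a+t)c=\tau(c)(a+t)+\partial(c)$, so there is a homomorphism
$R\to R[t;\tau]$ that fixes $K$ and sends $a$ to $a+t$. Since $at=-ta$, the
$q$-binomial theorem shows that this map is $r\mapsto\sum t^pd_p(r)$, which
gives \eqref{product}. Local nilpotence and \eqref{skew} are clear, and
\eqref{iter} is the identity
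$\binom{m}{j}_q\binom{m-j}{i}_q=\binom{i+j}{j}_q\binom{m}{i+j}_q$.
\end{proof}

\subsection{Failure of the localization}

Take $K=k[b]$, with $\tau$ the identity on $K$ and $\partial=0$, so that
$R=k[a,b]$. The elements $a^2$ and $b$ are central in $R[x;\tau,\delta]$. Let
$\sigma$ fix $a$ and $x$ and send $b$ to $b+a^2$. In $A$ we have
\[
xa+ax=1,\qquad zb-bz=a^2z.
\]
In a commutative quotient of $A$, these relations force $2ax=1$ and $z=0$, so
that quotient is an image of $k[a^{\pm1},b]$. For any Ore set $T$, a
commutative quotient of $AT^{-1}$ is a localization of a commutative quotient
of $A$, and hence has Krull dimension at most $2$. But
$B/aB=k[b,y_1^{\pm1},y_2^{\pm1}]$ is commutative of Krull dimension $3$.
Therefore no Ore localization of $A$ is isomorphic to $B$.

\subsection{Failure of the isomorphism of division rings}

Let $k$ be algebraically closed. Take pairwise anticommuting indeterminates
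$e_i$ for $i\in\mathbb Z$. Let $D_N$ be the division ring of fractions of the
quantum affine space generated by $e_{-N},\dotsc,e_N$, and let
$D=\bigcup_ND_N$. Put $\tau(e_i)=-e_i$, and define
\[
\partial(c)=(e_0+\dotsb+e_N)c-\tau(c)(e_0+\dotsb+e_N)\qquad(c\in D_N).
\]
This does not depend on $N$, because $e_{N+1}c=\tau(c)e_{N+1}$ for $c\in D_N$.
So $\partial$ is a $(-1)$-skew $\tau$-derivation of $D$. Extend both maps to
the polynomial ring $K=D[b_0,b_1]$ by $\tau(b_j)=b_j$ and $\partial(b_j)=0$.
Then $R=K[a;\tau,\partial]$ is a noetherian domain. In $A_1=R[x;\tau,\delta]$
the elements $b_0,b_1$ are central, and
\begin{equation}\label{rels}
ae_i+e_ia=\begin{cases}2e_i^2&(i\ge0),\\0&(i<0),\end{cases}\qquad
xe_i+e_ix=0,\qquad xa+ax=1.
\end{equation}
The identity $[v^2,w]=[v,vw+wv]$ shows first that the $e_i^2$ are central, and
then that $a^2$ and $x^2$ are central. Define $\sigma$ by
\[
e_i\mapsto e_{i+1},\quad a\mapsto a-e_0,\quad x\mapsto x,\quad
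b_0\mapsto b_1,\quad b_1\mapsto a^2b_1-b_0.
\]
The first three rules preserve \eqref{rels}. A $\tau$-derivation of $D$ is
determined by its values on the $e_i$, so these rules define an automorphism
of the ring generated by $D$, $a$ and $x$. The last two rules are a linear
substitution with central coefficients and determinant $1$. Thus $\sigma$ is
an automorphism of $A_1$ with $\sigma(R)=R$.

\begin{proposition}
In this example, $\Fract A$ and $\Fract A'$ are not isomorphic as rings.
\end{proposition}

\begin{proof}
We first show that the fixed ring of $\sigma$ in $F=\Fract A_1$ is $k(x)$. Put
$a_i=\sigma^i(a)$ and $b_i=\sigma^i(b_0)$ for $i\in\mathbb Z$. Then
\begin{equation}\label{recur}
a_i-a_{i+1}=e_i,\qquad a_i^2-a_{i+1}^2=e_i^2,\qquad b_i+b_{i+2}=a_i^2b_{i+1}.
\end{equation}
Let $Z$ be the central subfield of $F$ generated over $k$ by the algebraically
independent elements $x^2,b_0,b_1,a^2$ and $e_i^2$ $(i\in\mathbb Z)$. By
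\eqref{recur}, $Z$ is the union of the fields
\[
k(x^2,b_0,b_1,a_{-N}^2,\dotsc,a_{N-1}^2)=k(x^2,b_{-N},\dotsc,b_{N+1}),
\]
which have transcendence degree $2N+3$. So $Z$ is the field of rational
functions over $k(x^2)$ in the variables $b_i$. As $\sigma$ shifts these
variables, $Z^\sigma=k(x^2)$.

The ordered products of distinct elements among the $e_i$, $a$ and $x$ are
linearly independent over $Z$. Their span is a union of finite dimensional
domains over $Z$, so it is a division ring and equals $F$. Thus $F$ is the
Clifford algebra of the $Z$-span of the $e_i$, $a$ and $x$, with quadratic
form $v\mapsto v^2$. The $a_i$ and $x$ form another basis of this space, so
the products
\[
a_{i_1}\dotsb a_{i_m}x^\epsilon\qquad(i_1<\dotsb<i_m,\ \epsilon\in\{0,1\})
\]
form a $Z$-basis of $F$. The map $\sigma$ permutes this basis, and only $1$
and $x$ have finite orbits. Hence $F^\sigma=Z^\sigma+Z^\sigma x=k(x)$.

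Embed $\Fract A$ in the skew Laurent series ring $F((z;\sigma))$. A central
element $\sum f_mz^m$ of $\Fract A$ commutes with $b_0$, so $f_m(b_m-b_0)=0$
and $f_m=0$ for $m\ne0$. It also commutes with $z$, so $f_0\in F^\sigma$.
Therefore the center of $\Fract A$ lies in $k(x)$.

Now let $\nu$ be any $\mathbb Z$-valued valuation of $\Fract A$. It is
invariant under conjugation, and it vanishes on the divisible group
$k^\times$. The $b_i$ are conjugate under powers of $z$, so $b_0+b_2=a^2b_1$
gives $\nu(a)\ge0$. Then $xa+ax=1$ gives $\nu(x)\le0$. For
$\alpha\in k^\times$ we have $e_0(x-\alpha)e_0^{-1}=-(x+\alpha)$, whence
\[
\nu(x-\alpha)=\nu(x+\alpha)\le\nu(2\alpha)=0.
\]
It follows that $\nu(x-\alpha)=\nu(x)$, whether $\nu(x)$ is zero or negative.
Thus $\nu(w)=\nu(x)\deg w$ for all nonzero $w\in k(x)$. In particular, no two
$\mathbb Z$-valued valuations of $\Fract A$ take values of opposite signs on a
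central element.

In $A'=R[y_2;\sigma][y_1;\tau]$, however, $y_1^2$ is central. The order of
vanishing in $y_1$ and the negative of the degree in $y_1$ extend to
valuations of $\Fract A'$, and their values on $y_1^2$ are $2$ and $-2$.
\end{proof}

\section{Parity Without Compatibility}

The remaining assertion of \cite[Theorem 4.6]{H}, PI degree parity, needs
neither \eqref{C} nor higher derivations. This is essentially due to Leroy and
Matczuk \cite[Theorems 6 and 7]{LM}, and the first paragraph of the next proof
follows their Lemma 1. We add a normalization, which again avoids reordering
the variables. We use the Skolem--Noether theorem \cite[Section 4.3]{He}: if a
division ring has finite dimension over its center $Z$, then its $Z$-linear
automorphisms and $Z$-linear derivations are inner.

\begin{lemma}\label{inner}
Let $D$ be a division ring of finite dimension over its center $Z$, and let
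$\delta$ be a $q$-skew $\tau$-derivation of $D$ with $q\ne1$. There is a
unique $c\in D$ such that $c=q\tau(c)$ and $\delta(r)=cr-\tau(r)c$ for all
$r\in D$.
\end{lemma}

\begin{proof}
Let $W=\{w\in D\mid wr=\tau(r)w\text{ for all }r\in D\}$. Taking $r=w$ shows
that $\tau$ fixes $W$ pointwise. For $\zeta\in Z$, expanding
$\delta(\zeta r)=\delta(r\zeta)$ gives
\[
(\zeta-\tau(\zeta))\,\delta(r)=\delta(\zeta)r-\tau(r)\delta(\zeta).
\]
If $\tau$ moves some $\zeta$, this shows that $\delta$ is inner. Otherwise
$\delta(Z)\subseteq W$, so
$\delta(\zeta)=\delta\tau(\zeta)=q\tau\delta(\zeta)=q\delta(\zeta)$, and
$\delta(Z)=0$. Then $\tau(r)=uru^{-1}$ for some $u$, and $u^{-1}\delta$ is a
$Z$-linear derivation, hence inner. In both cases
$\delta(r)=c_0r-\tau(r)c_0$ for some $c_0\in D$.

Since $\delta=q\tau\delta\tau^{-1}$, the element $q\tau(c_0)$ also induces
$\delta$. So $w=c_0-q\tau(c_0)$ lies in $W$, and $c=c_0-(1-q)^{-1}w$ has both
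required properties. The difference $w'$ of two solutions lies in $W$ and
satisfies $w'=q\tau(w')=qw'$, so it is zero.
\end{proof}

\begin{proposition}\label{parity}
Let $R$ be a noetherian domain, and let $A$ and $A'$ be as at the start of
Section {\rm\ref{mainsection}}. If either is a PI ring, then
$\Fract A\cong\Fract A'$. Hence $A$ and $A'$ always have PI degree parity.
\end{proposition}

\begin{proof}
Put $A'_i=R[y_1;\tau'_1]\dotsb[y_i;\tau'_i]$. Starting from
$\phi_0=\mathrm{id}$, we construct isomorphisms
$\phi_i:\Fract A'_i\to\Fract A_i$ with $\phi_i\tau'_j=\tau_j\phi_i$ for $j>i$.

Given $\phi_{i-1}$, let $D=\Fract A_{i-1}$. One of $A_{i-1}$ and $A'_{i-1}$ is
a PI ring, so $D$ has finite dimension over its center. The maps $\delta_i$
and $\tau_j$ $(j\ge i)$ extend uniquely to $D$ \cite[Lemma 1.3]{G}. By
uniqueness, the extensions satisfy \eqref{commute} and the $q_i$-skew
relation. Let $c$ be the element that Lemma \ref{inner} attaches to
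$(\tau_i,\delta_i)$. For $j>i$, the element $\lambda_{ji}^{-1}\tau_j(c)$ has
the same two properties by \eqref{commute}, so it equals $c$. Hence
\[
D[x_i;\tau_i,\delta_i]=D[x_i-c;\tau_i],\qquad
\tau_j(x_i-c)=\lambda_{ji}(x_i-c).
\]
Extending $\phi_{i-1}$ by $y_i\mapsto x_i-c$ and passing to fractions gives
$\phi_i$. The map $\phi_n$ is the required isomorphism, and parity follows
from Theorem \ref{posner}.
\end{proof}

\end{document}
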